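\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\AF}{\mathrm{AF}}
\newcommand{\ALF}{\mathrm{ALF}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Div}{div}

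\title{Toric gravitational instantons and their harmonic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the curvature of a toric gravitational instanton is given by a universal algebraic formula in its $L^2$ harmonic 2-forms and the Newton potentials of their inner products. The forms solve a matrix Killing spinor equation whose rank is the degree of the rod structure. Ranks $0$ and $1$ are the hyperk\"ahler and Hermitian geometries, and the Li--Sun metrics realize all higher ranks. We also obtain
\begin{itemize}
\item A converse that assumes no symmetry. On an $\AF_\beta$ gravitational instanton, the failure of the formula at infinity equals $\int|L_Xg|^2$ for a canonical vector field $X$. So the formula forces a Killing field, and a torus action when $\beta$ is irrational.
\item The bound $\chi(M)\le|\Gamma|^2$ for toric Ricci-flat ALE 4-manifolds asymptotic to $\R^4/\Gamma$.
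\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a \emph{gravitational instanton} we mean a complete oriented Ricci-flat 4-manifold $(M,g)$ with square integrable curvature. The classical examples have special geometry. In one orientation the self-dual Weyl curvature $W^+$ either vanishes or has a repeated eigenvalue. In the second case the metric is locally conformally K\"ahler and has a local Killing field \cite{Der}, and it carries a Killing spinor of valence two \cite{WP}.

Li and Sun \cite{LS} constructed asymptotically flat gravitational instantons of arbitrarily large second Betti number which have neither property, disproving a conjecture of \cite{AADNS}. Their metrics are toric. They attach to each rod structure a \emph{degree} $d\ge0$, and show that the two special geometries correspond to $d=0$ and $d=1$. For $d\ge2$ they ask for an explicit description of the metrics and for an understanding of their geometry. Explicit descriptions have since been found, by Teo \cite{Teo} in a first case and by Andersson--Dahl--Nilsson \cite{ADN1} in general; see also \cite{DMT}. These are expressed in coordinates adapted to the torus action.

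Our aim is to find the special geometry of degree $d$, in the form of tensor equations that make sense without a torus action. Let $\cH^+$ be the space of $L^2$ harmonic self-dual 2-forms, and let $\omega=(\omega_1,\dots,\omega_d)^\top$ be a basis. The \emph{potential matrix} $H$ is the solution of
\begin{equation}\label{e:H}
-\Delta H_{kl}=\langle\omega_k,\omega_l\rangle,\qquad H_{kl}\to0\ \text{ at infinity}.
\end{equation}
It is positive definite by the maximum principle. The endomorphism
$$S=\sum_{k,l}(H^{-1})_{kl}\,\omega_k\otimes\omega_l$$
of $\Lambda^+$ does not depend on the basis, and we write $S_0$ for its trace-free part. Let $\cT$ be the twistor projection on $T^*M\otimes\Lambda^+$. This is the orthogonal projection whose kernel consists of the tensors $V\mapsto(V\wedge Z)^+$, $Z\in TM$.

\begin{theorem}\label{t:main}
Let $(M,g)$ be a toric gravitational instanton of type $\mathrm{ALE}$, $\ALF^\pm$ or $\AF_\beta$, with rod structure of degree $d$. Then $\dim\cH^+=d$, and
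\begin{align}
W^+&=\tfrac32\,S_0,\label{e:main}\\
\cT\bigl(\nabla\omega-3\,dH\,H^{-1}\otimes\omega\bigr)&=0.\label{e:twistor}
\end{align}
\end{theorem}

The word ``toric'' is used as in \cite{LS}; see Definition \ref{d:toric}. We add four comments.

\medskip
(1). Reversing the orientation gives the same formula for $W^-$, so the whole curvature tensor is recovered. For $d=0$ the theorem says that $W^+=0$. For $d=1$ it says that $W^+$ has a repeated eigenvalue and that $H^{-3}\omega$ is a Killing spinor. These are the two cases treated in \cite{LS}, the second by means of \cite{BG,BGL}.

\medskip
(2). The proof shows that for $d\ge1$ the lowest eigenvalue of $W^+$ is $-\frac12\Tr S<0$ at every point. Hence each half of the Weyl curvature vanishes either identically or nowhere.

\medskip
(3). Equation \eqref{e:main} is not a consequence of Ricci-flatness alone. The free $\mathbb Z_2$ quotient of the Eguchi--Hanson space is not flat and has no $L^2$ harmonic 2-forms.

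\medskip
(4). The formula resembles ADHM reciprocity, where the curvature of a Yang--Mills instanton on $\R^4$ is recovered from its harmonic spinors \cite{CG}. I took the idea of contracting harmonic forms with an inverse matrix potential from Yan \cite{Yan}. He uses a different, nonlinear potential to bound $\int|W^+|^2$ from below on ALE spaces.

\medskip
Next we drop the symmetry. The $\AF_\beta$ model is the flat quotient of $\R^3_x\times\R_t$ by the screw motion $q_\beta$, which rotates $\R^3$ by $2\pi\beta$ and translates $t$ by $1$. Denote its metric by $g_0$, and put $r=|x|$ and $\sigma=2(dr\wedge dt)^+$. Fix $\psi\in C_c^\infty(1,2)$ with $\int\psi=1$, and set
$$[F]_\infty=\lim_{R\to\infty}\int_M R^{-1}\psi(r/R)\,F\dvol_g.$$

\begin{theorem}\label{t:converse}
Let $(M,g)$ be a non-flat gravitational instanton whose end is identified with that of the $\AF_\beta$ model, with $|\nabla^k(g-g_0)|=O(r^{-1-k})$ for all $k\geq 0$. Let $X$ be the harmonic vector field asymptotic to $\p_t$. Then
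\begin{equation}\label{e:defect}
\Bigl[\,r\bigl\langle(\tfrac32S_0-W^+)\sigma,\sigma\bigr\rangle\Bigr]_\infty=\int_M|L_Xg|^2\dvol_g.
\end{equation}
In particular, if \eqref{e:main} holds up to an error $o(r^{-3})$, then $X$ is a Killing field. If in addition $\beta$ is irrational, a 2-torus acts effectively and isometrically on $M$.
\end{theorem}

Simply connected instantons with such a torus action are toric in our sense; see \cite[Proposition 3.8]{ADN1}, \cite[Theorem A.4]{LS2} and \cite[Section 4.4]{LS}. So for irrational $\beta$, equation \eqref{e:main} characterizes the toric metrics among the simply connected manifolds of Theorem \ref{t:converse}.

The sign of $S$ also has a topological consequence.

\begin{theorem}\label{t:ALE}
A toric ALE gravitational instanton asymptotic to $\R^4/\Gamma$ satisfies $\chi(M)\le|\Gamma|^2$.
\end{theorem}

A non-explicit bound follows from Cheeger--Naber \cite{CN}. Andersson--Dahl--Nilsson \cite{ADN2} confine the rod vectors of a non-hyperk\"ahler toric ALE instanton to a parallelogram determined by $\Gamma$. Together with Theorem \ref{t:ALE}, this leaves for each $\Gamma$ an explicit finite list of sequences of rod vectors that could violate the conjecture of Bando--Kasue--Nakajima \cite{BKN}.

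I have not been able to decide that conjecture in the toric case, nor the uniqueness conjectures of \cite{LS} without symmetry. Section \ref{s:discussion} says what is missing.

Section \ref{s:local} proves \eqref{e:main} and \eqref{e:twistor} for a family of metrics built from orthogonal polynomials. Section \ref{s:rods} shows that this family contains every toric instanton. That toric instantons are solitons \cite{BZ}, expressible through Hankel determinants of a positive measure, is the theorem of \cite{ADN1}. We derive the form we need directly, because the polynomials themselves produce the harmonic forms. The underlying link between the Ernst and Schlesinger equations is known; see \cite{KN}. Theorems \ref{t:main} and \ref{t:ALE} are proved in Section \ref{s:applications}, and Theorem \ref{t:converse} in Section \ref{s:converse}.

\medskip
\noindent{\bf Notations and Conventions}
\begin{itemize}
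\item On the half-plane $\{\rho>0\}$ we write $w=z+i\rho$, $\p=\p_w$ and $\pb=\p_{\bar w}$. We let $\Delta_3=\p_z^2+\p_\rho^2+\rho^{-1}\p_\rho$.
\item For $u,v\in\C^2$ we set $\{u,v\}=u_2v_1-u_1v_2$ and $u\cdot d\phi=u_1d\phi_1+u_2d\phi_2$. Any three vectors satisfy
\begin{equation}\label{e:three}
\{u,v\}v'+\{v,v'\}u+\{v',u\}v=0.
\end{equation}
\item $P_k$ is the space of polynomials in $x$ of degree at most $k$, and $p^{[k]}$ is the coefficient of $x^k$ in $p$. For a linear functional $\mathcal F$ we put $D_k(\mathcal F)=\det(\mathcal F(x^{a+b}))_{0\le a,b<k}$, with $D_0=1$.
\item On 2-forms $|e^1\wedge e^2|=1$, and inner products are extended complex bilinearly. The curvature operator $\cR$ of the unit sphere is the identity. Vector fields and 1-forms are identified by the metric.
\item $F\asymp F'$ means that $F/F'$ lies between two positive constants.
\end{itemize}

\section{Local theory}\label{s:local}

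\subsection{The reduced equations}
Consider a metric
\begin{equation}\label{e:metric}
g=\Lambda\,|dw|^2+\frac{\rho}{|\im\tau|}\,|d\phi_1+\tau\,d\phi_2|^2,\qquad \im\tau<0,
\end{equation}
oriented by $d\rho\wedge dz\wedge d\phi_1\wedge d\phi_2$, where $\Lambda$ and $\tau$ depend on $(\rho,z)$. By \cite[Section 2]{LS}, $g$ is Ricci-flat exactly when
\begin{gather}
\p(\rho\,\pb\tau)+\frac i4(\p\tau+\pb\tau)=\frac{2\rho\,\p\tau\,\pb\tau}{\tau-\bar\tau},\label{e:ernst}\\
\p\log(\rho\Lambda^2)=2i\rho\,\frac{\p\tau\,\p\bar\tau}{(\im\tau)^2}.\label{e:hopf}
\end{gather}
The first equation says that $\tau$ is an axisymmetric harmonic map from $\R^3$ to the hyperbolic plane. The second then determines $\Lambda$ up to a constant factor. On invariant functions, $\Delta_g=\Lambda^{-1}\Delta_3$.

\subsection{Three functionals}

\begin{definition}
\emph{Admissible data} consist of real numbers $z_1<\dots<z_n$, weights $m_1,\dots,m_n>0$, a number $\kappa\in\{0,1\}$, and an integer $d$ with $0\le d\le n-1+\kappa$.
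\end{definition}

Put $r_j=|w-z_j|$ and $u_j=(\bar w-z_j)/r_j$. Define functionals on $P_{2d+1}$, $P_{2d}$ and $P_{2d-1}$ respectively by
\begin{align*}
\cA(p)&=\sum_j\frac{m_j}{r_j}\,p(z_j)+\kappa\bigl(p^{[2d]}+z\,p^{[2d+1]}\bigr),\\
\cL(p)=\cA((\bar w-x)p)&=\sum_jm_ju_j\,p(z_j)-\kappa\bigl(p^{[2d-1]}+i\rho\,p^{[2d]}\bigr),\\
\cB(p)=\cL((w-x)p)&=\sum_jm_jr_j\,p(z_j)+\kappa\bigl(p^{[2d-2]}-z\,p^{[2d-1]}\bigr).
\end{align*}
For a fixed polynomial $p$, direct differentiation gives
\begin{equation}\label{e:flows}
\p\cB(p)=\tfrac12\cL(p),\qquad \pb\cL(p)=\tfrac12\cA(p),\qquad \Delta_3\cB(p)=2\cA(p).
\end{equation}
By admissibility, the quadratic form $\cA(p^2)$ is positive definite on $P_d$. The form $\cB(p^2)$ is positive definite on $P_{d-1}$, and stays so when one of the $r_j$ vanishes. We define
$$\xi=D_d(\cL),\qquad\eta=D_{d+1}(\cL),\qquad\tau=\eta/\xi.$$

When $d=0$ we get $\tau=\sum m_j(z-z_j)/r_j-i\rho\,(\kappa+\sum m_j/r_j)$. This is the Gibbons--Hawking ansatz, so \eqref{e:ernst} holds and $W^+=0$; see \cite[Section 7.1]{LS}. For the rest of this section let $d\ge1$.

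Let $\pi_{d-1},\pi_d$ be the monic orthogonal polynomials of $\cB$, and set
$$y=\bigl(\pi_{d-1}/\cB(\pi_{d-1}^2),\ \pi_d\bigr).$$
This real vector polynomial satisfies
\begin{equation}\label{e:orth}
\cB(p\,y)=(p^{[d-1]},0)\qquad\text{for }p\in P_{d-1}.
\end{equation}
With $e(x)=(1,x,\dots,x^{d-1})^\top$, define the matrix $H=\cB(ee^\top)^{-1}$. It will turn out to be the potential matrix. The reproducing kernel of $\cB$ on $P_{d-1}$ is given by the Christoffel--Darboux formula \cite{Sz}:
$$\mathcal K(\zeta,\zeta')=e(\zeta)^\top He(\zeta')=\frac{\{y(\zeta),y(\zeta')\}}{\zeta-\zeta'}.$$
Finally, set
\begin{gather*}
Y=y(w),\qquad c=-\tfrac12\cL(y),\qquad b=\{Y,\bar c\},\qquad f=He(w),\\
K=\mathcal K(w,\bar w)>0,\qquad J=\mathcal K(w,w),\qquad N=\frac{D_{d+1}(\cA)}{4D_d(\cB)}>0.
\end{gather*}

\begin{lemma}\label{l:algebra}
We have $(\xi,\eta)=-2D_d(\cB)\,c$ and
\begin{equation}\label{e:brackets}
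\{Y,c\}=-\tfrac12,\qquad\{c,\bar c\}=-2i\rho N,\qquad 1-4|b|^2=16\rho^2KN.
\end{equation}
In particular
\begin{equation}\label{e:imag}
\im(\eta\bar\xi)=-\rho\,D_{d+1}(\cA)\,D_d(\cB),
\end{equation}
and this last formula also holds for $d=0$.
\end{lemma}

\begin{proof}
For $k\in\{d-1,d\}$, compute $D_{k+1}(\cL)$ by pairing the two monic bases
$$1,\ x-w,\ \dots,\ (x-w)x^{k-1}\qquad\text{and}\qquad 1,\ x,\ \dots,\ x^{k-1},\ \pi_k.$$
By orthogonality the last column has a single nonzero entry, and $D_{k+1}(\cL)=\cL(\pi_k)D_k(\cB)$. This gives the first claim.

Similarly, use $\cA$ to pair the basis $1$, $x$, $(x-w)(x-\bar w)x^a$ with the basis $x^a$, $\pi_{d-1}$, $\pi_d$, where $0\le a\le d-2$. The matrix is block triangular, and
$$D_{d+1}(\cA)=D_d(\cB)\,\{\cA(xy),\cA(y)\}.$$
Since $2c=\cA(xy)-\bar w\cA(y)$, we obtain $\{c,\bar c\}=-2i\rho N$, and hence \eqref{e:imag}. Next,
$$\{Y,c\}=-\tfrac12\cL\bigl((w-x)\mathcal K(w,x)\bigr)=-\tfrac12\cB(\mathcal K(w,\cdot))=-\tfrac12.$$
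The third formula in \eqref{e:brackets} follows from $\{Y,\bar Y\}=2i\rho K$ and the Pl\"ucker relation
\[\{Y,\bar Y\}\{c,\bar c\}=\{Y,c\}\{\bar Y,\bar c\}-\{Y,\bar c\}\{\bar Y,c\}.\qedhere\]
\end{proof}

\begin{lemma}\label{l:system}
For fixed $\zeta$ we have $\p y(\zeta)=\mathcal K(\zeta,w)\,c$. Moreover
\begin{equation}\label{e:system}
\pb Y=K\bar c,\qquad\pb c=-N\bar Y,\qquad\{\p Y,Y\}=\tfrac32J,\qquad \pb f=-\frac{i}{4\rho}(f+2b\bar f).
\end{equation}
\end{lemma}

\begin{proof}
Let $p\in P_{d-1}$. Writing $p=p(w)+(w-x)p_1$ with $p_1\in P_{d-2}$, we see from \eqref{e:orth} that $\cL(py)=p(w)\cL(y)$. Differentiating \eqref{e:orth} now gives $\cB(p\,\p y)=p(w)c$. The components of $\p y$ lie in $P_{d-1}$, so $\p y=\mathcal K(\cdot,w)c$.

Conjugating gives $\pb y=\mathcal K(\cdot,\bar w)\bar c$, so $\pb Y=K\bar c$. Also $\p Y=y'(w)+Jc$ and $\{y'(w),Y\}=J$, which gives the third formula.

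Put $a=\cA(y)=(c-\bar c)/(i\rho)$, so that $\{\bar c,a\}=2N$. We have $\cL(\mathcal K(\cdot,\bar w))=\{\bar Y,a\}$. By \eqref{e:flows} and \eqref{e:three},
$$\pb c=-\tfrac14a-\tfrac12\{\bar Y,a\}\bar c=-N\bar Y.$$

Finally, $f_kc$ is $\p$ of a coefficient of $y$. Hence $\pb(f_kc)=(\pb f_k)c-Nf_k\bar Y$ is real. Bracket this vector and its conjugate with $\bar c$ to get $-2i\rho N\,\pb f_k+\frac12Nf_k=-Nb\bar f_k$.
\end{proof}

\begin{proposition}\label{p:harmonic}
The map $\tau=c_2/c_1$ has $\im\tau<0$ and solves \eqref{e:ernst}. Moreover
\begin{equation}\label{e:b}
\frac{\rho\,\pb\tau}{|\im\tau|}=-\bar b\,\frac{\bar c_1}{c_1}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\p c=sc+t\bar c$. Then
$$\tau-\bar\tau=-\frac{2i\rho N}{|c_1|^2},\qquad \p\tau=\frac{2i\rho Nt}{c_1^2},\qquad\rho\,\pb\tau=-\frac{\rho N\bar b}{c_1^2},$$
which gives \eqref{e:b}. Differentiating $\{c,\bar c\}$ and $\bar b=\{\bar Y,c\}$ with \eqref{e:system}, we find
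$$\p\log(\rho N)=s-\frac i{4\rho},\qquad \p\bar b=s\bar b-\frac t2.$$
Therefore
$$\p(\rho\,\pb\tau)=-\frac i4\pb\tau-\frac i4\p\tau-2t\,\frac{\bar c_1}{c_1}\,\rho\,\pb\tau.$$
This is \eqref{e:ernst}, because $\p\tau/(\tau-\bar\tau)=-t\bar c_1/c_1$.
\end{proof}

\subsection{Harmonic forms and their potentials}
Choose a solution $\Lambda$ of \eqref{e:hopf}. Then $g=\Lambda|dw|^2+N^{-1}|c\cdot d\phi|^2$ is Ricci-flat. With $Q=\sqrt{\Lambda/N}$, the forms
$$\Omega_0=\Lambda\,dz\wedge d\rho-\rho\,d\phi_1\wedge d\phi_2,\qquad\Omega=Q\,dw\wedge(c\cdot d\phi)$$
equal $e^{12}+e^{34}$ and $(e^1+ie^2)\wedge(e^3+ie^4)$ in an oriented orthonormal coframe. In particular $\langle\Omega,\bar\Omega\rangle=4$. Define self-dual forms
$$\omega_k=Q^{-1}\bigl(f_k\Omega+\bar f_k\bar\Omega\bigr),\qquad k=1,\dots,d.$$

\begin{proposition}\label{p:potential}
The forms $\omega_k$ are closed, and $-\Delta_gH_{kl}=\langle\omega_k,\omega_l\rangle$.
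\end{proposition}

\begin{proof}
By Lemma \ref{l:system}, $\omega_k=dy_1^{[k-1]}\wedge d\phi_1+dy_2^{[k-1]}\wedge d\phi_2$, which is closed.

Fix $\ell\in\R^d$ and a point $w$, and let $p=\ell^\top He(x)\in P_{d-1}$. Differentiating the inverse matrix twice and using \eqref{e:flows}, we get
$$-\Delta_3(\ell^\top H\ell)=2\cA(p^2)-2\,\overline{\cL(pe)}^{\,\top}H\,\cL(pe).$$
Give $P_d\otimes\C$ the Hermitian product $\cA(p_1\bar p_2)$. The components of $(w-x)e(x)$ span the hyperplane of polynomials vanishing at $w$. Their Gram matrix is $H^{-1}$, and their products with $p$ are $\cL(pe)$. So the right side is twice the squared distance from $p$ to this hyperplane.

That squared distance is $|p(w)|^2$ times the squared distance from the polynomial $1$. The latter is a ratio of Gram determinants, $D_{d+1}(\cA)/D_d(\cB)=4N$. Since $p(w)=\ell^\top f$,
\[-\Delta_3(\ell^\top H\ell)=8N\,|\ell^\top f|^2=\Lambda\,|\ell^\top\omega|^2.\qedhere\]
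\end{proof}

\subsection{The curvature}

\begin{proposition}\label{p:curvature}
These $\omega$ and $H$ satisfy \eqref{e:main} and \eqref{e:twistor}. Moreover $S\Omega_0=0$ and $\Tr S=8KN/\Lambda$.
\end{proposition}

\begin{proof}
The Levi-Civita connection on $\Lambda^+$ has the form
$$\nabla\Omega_0=\re(\bar\theta\otimes\Omega),\qquad\nabla\Omega=i\gamma\otimes\Omega-\theta\otimes\Omega_0,$$
with $\gamma$ real. It is uniquely determined by the equations $d\Omega_0=\re(\bar\theta\wedge\Omega)$ and $d\Omega=i\gamma\wedge\Omega-\theta\wedge\Omega_0$. They are solved by
$$\theta=2iQ^{-1}\,\bar Y\cdot d\phi,\qquad i\gamma=(\pb\log Q)\,d\bar w-(\p\log Q)\,dw.$$
Indeed, the first equation reduces to $\{Y,c\}=-\frac12$ and the second to $\pb c=-N\bar Y$.

On any oriented Riemannian 4-manifold the curvature of $\Lambda^+$ sends $\Omega_0$ to $\re(-i\cR(\bar\Omega)\otimes\Omega)$. Hence
$$\cR(\bar\Omega)=i\,(d\bar\theta+i\gamma\wedge\bar\theta)=2Q^{-1}\Bigl(dw\wedge\bigl(\p Y-2(\p\log Q)Y\bigr)\cdot d\phi+d\bar w\wedge\pb Y\cdot d\phi\Bigr).$$
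This form is self-dual because $g$ is Ricci-flat, whereas $dw\wedge(\bar c\cdot d\phi)$ is anti-self-dual. So $\p Y-2(\p\log Q)Y$ is a multiple of $c$. Bracketing with $Y$ and using \eqref{e:system} identifies the multiple:
\begin{equation}\label{e:dY}
\p Y=2(\p\log Q)\,Y+3Jc.
\end{equation}
We conclude that
$$W^+\bar\Omega=2Q^{-2}(3J\Omega+K\bar\Omega).$$
On the other hand, $f^\top H^{-1}f=J$ and $\bar f^\top H^{-1}f=K$, so
$$S\Omega_0=0,\qquad S\bar\Omega=4Q^{-2}(J\Omega+K\bar\Omega),\qquad\Tr S=8Q^{-2}K.$$
Thus $W^+$ and $\frac32S_0$ agree on $\bar\Omega$. Both are real, symmetric and trace-free, so they are equal.

Now put $T=\nabla\omega-3\,dH\,H^{-1}\otimes\omega$. We must find a vector field $Z$, one for each component of $\omega$, such that
$$\langle T,\Omega_0\rangle=\iota_Z\Omega_0,\qquad \langle T,\bar\Omega\rangle=\iota_Z\bar\Omega.$$
Using $H^{-1}f=e(w)$ and $(\pb H)e(w)=\pb f$, we compute
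\begin{align*}
\langle T,\Omega_0\rangle&=U\cdot d\phi,\qquad\text{where } U=-4iQ^{-2}(f\bar Y-\bar fY),\\
\langle T,\bar\Omega\rangle&=4Q^{-1}\bigl(\p f-2(\p\log Q)f-3(\p H)e(w)\bigr)dw-8Q^{-1}(\pb f)\,d\bar w.
\end{align*}
The coefficient of $dw$ vanishes. To see this, write $F=e(\zeta)^\top f=\{y(\zeta),Y\}/(\zeta-w)$. Lemma \ref{l:system} and \eqref{e:dY} give
$$e(\zeta)^\top(\p H)e(w)=\frac{\frac12F+J\{y(\zeta),c\}}{\zeta-w},\qquad \p F-2(\p\log Q)F=\frac{\frac32F+3J\{y(\zeta),c\}}{\zeta-w}.$$
Take the real vector field $Z=\rho^{-1}(U_1\p_{\phi_2}-U_2\p_{\phi_1})$. Then $\iota_Z\Omega_0=U\cdot d\phi$. By the last formula of \eqref{e:system},
\[\iota_Z\bar\Omega=\frac Q\rho\{U,\bar c\}\,d\bar w=\frac{2i}{\rho Q}(f+2b\bar f)\,d\bar w=-8Q^{-1}(\pb f)\,d\bar w.\qedhere\]
\end{proof}

\begin{example}
Take $n=2$, $d=\kappa=1$, $z_2-z_1=2\mathsf m$ and $m_1=m_2=1/(2\mathsf m)$. This gives the Schwarzschild metric of mass $\mathsf m$. Here $H^{-1}$ is proportional to the area radius $s=\frac12(r_1+r_2)+\mathsf m$. Formula \eqref{e:main} says that the top eigenvalue of $W^+$ is $-\Delta H/H=2\mathsf m/s^3$, as it should be.
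\end{example}

\section{Rod structures and tame harmonic maps}\label{s:rods}

\subsection{Normal forms}
We restate the framework of \cite[Sections 3 and 4]{LS} in terms of $\tau$. Let $z_1<\dots<z_n$, $n\ge1$, be the turning points. They cut the axis into rods numbered $0,\dots,n$. A rod vector $[(-\tau_j,1)^\top]$ is recorded by the point $\tau_j\in\R\cup\{\infty\}$, and $\tau_j\neq\tau_{j-1}$.

The map $\tau$ is \emph{locally tame} if it stays at bounded hyperbolic distance
\begin{itemize}
\item from $\mathsf M(-i\rho)$ near each point of the $j$-th rod, where $\mathsf M\in PSL(2;\R)$ and $\mathsf M(0)=\tau_j$;
\item from $\mathsf M(u_j)$ near $z_j$, where $\mathsf M\in PSL(2;\R)$, $\mathsf M(-1)=\tau_{j-1}$ and $\mathsf M(1)=\tau_j$.
\end{itemize}
It is \emph{strongly tame} if, in addition, it is within distance $O(1/R)$ of the relevant model as $R=|w|\to\infty$. After an $SL(2;\R)$ change of $(\phi_1,\phi_2)$, and up to distance $O(1/R)$, the models of \cite[Section 4.1]{LS} are the following.
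\begin{itemize}
\item Type $\mathrm{AE}$: $\tau=\bar w/R$, with $(\tau_0,\tau_n)=(-1,1)$. We then set $\kappa=0$.
\item Types $\ALF^+$, $\AF_\beta$, $\ALF^-$: $\tau=\lambda z/R-i\rho$, with $(\tau_0,\tau_n)=(-\lambda,\lambda)$, where $\lambda>0$, $\lambda=0$, $\lambda<0$ respectively. We then set $\kappa=1$.
\end{itemize}

Join each $\tau_{j-1}$ to $\tau_j$ by the increasing arc in $\R\cup\{\infty\}$. In these normal forms, the degree of \cite[Definition 3.11]{LS} is the number of times the resulting path passes through $\infty$.

For fixed turning points and fixed $\kappa$, let $\mathcal S_d$ be the space of normalized tuples $(\tau_0,\dots,\tau_n)$ of degree $d$. In terms of the lifted angles $\arctan\tau_j$ it is a convex open subset of $\R^{n-1+\kappa}$. It is empty unless $0\le d\le n-1+\kappa$.

\begin{definition}\label{d:toric}
A \emph{toric gravitational instanton} is the completion of \eqref{e:metric} modulo a lattice in the $(\phi_1,\phi_2)$-plane, where $\tau$ is a strongly tame harmonic map, $\Lambda$ solves \eqref{e:hopf}, and the completion is a smooth Riemannian manifold.
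\end{definition}

We use three facts from \cite[Sections 4.2--4.4]{LS}.
\begin{itemize}
\item[(F1)] Two locally tame harmonic maps with the same rod structure coincide if their distance tends to $0$ at infinity.
\item[(F2)] $\Lambda\asymp1$ near a point of a rod, and $\Lambda\asymp1/r_j$ near $z_j$.
\item[(F3)] A toric instanton is asymptotic to its model end, with curvature decaying at least quadratically. At infinity $\Lambda\asymp1/R$ if $\kappa=0$. If $\kappa=1$, then $\Lambda\asymp1$ and the volume growth is cubic.
\end{itemize}

\subsection{Tameness}
Let $p_k$ be the monic orthogonal polynomials of the measure $\sum m_j\delta_{z_j}$, and let $h_k$ be their squared norms, with $h_n=0$. By Heine's formula \cite{Sz}, $h_k$ is comparable to the $(k+1)$-st largest weight, with constants depending only on the $z_j$. When $\kappa=0$ we rescale the weights so that $h_d=1$.

\begin{lemma}\label{l:tame}
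For admissible data, $\tau$ is strongly tamed by a rod structure of degree $d$. It is in normal form, after subtracting a real constant if $\kappa=1$. In that case $\lambda=h_d-1/h_{d-1}$, where the last term is omitted for $d=0$.
\end{lemma}

\begin{proof}
Both $\xi$ and $\eta$ are polynomials in $u_1,\dots,u_n,\rho$, affine in each variable. On the $j$-th rod, $u_k=1$ for $k\le j$ and $u_k=-1$ for $k>j$. So near that rod
$$(\xi,\eta)=(\xi_j,\eta_j)+O(\rho)$$
with a constant real vector $(\xi_j,\eta_j)$. By \eqref{e:imag} we have $-\im(\eta\bar\xi)\asymp\rho$ there. Hence $(\xi_j,\eta_j)\ne0$, and $\tau$ is tame along the rod with $\tau_j=\eta_j/\xi_j$.

Near $z_j$ we have
$$(\xi,\eta)=\frac{1-u_j}2(\xi_{j-1},\eta_{j-1})+\frac{1+u_j}2(\xi_j,\eta_j)+O(\rho).$$
By admissibility $D_{d+1}(\cA)\asymp1/r_j$ and $D_d(\cB)\asymp1$, so $-\im(\eta\bar\xi)\asymp\rho/r_j=-\im u_j$. The leading term therefore defines an element $\mathsf M\in PSL(2;\R)$ with $\mathsf M^{-1}\tau=u_j+O(\rho)$. This gives $\tau_{j-1}\neq\tau_j$ and tameness at $z_j$.

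At infinity, $u_j=u+O(\rho/R^2)$ with $u=\bar w/R$. Being a Schur complement, $\tau$ is the critical value of $\cL(p^2)$ on monic polynomials $p$ of degree $d$. Expanding $p$ in the $p_k$ gives
$$\tau=h_d\,u-\kappa\Bigl(\frac{\bar u}{h_{d-1}}+i\rho+2p_d^{[d-1]}\Bigr)+O(\rho/R^2).$$
This is the required behavior for both values of $\kappa$.

To find the degree, set $\rho=0$ and move $u_1,u_2,\dots,u_n$ in turn from $-1$ to $1$ through real values. By the description of $\mathsf M$, the ratio $\eta/\xi$ traces the increasing arcs. It passes through $\infty$ exactly when the matrix $\sum_jm_ju_j\,e(z_j)e(z_j)^\top$ is singular. This matrix increases from negative definite to positive definite. Its singular times are isolated, and it changes by rank one on each arc, so its kernel is one-dimensional at each of them. There are therefore exactly $d$ such times.
\end{proof}

\subsection{Every rod structure occurs}

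\begin{proposition}\label{p:onto}
Up to $SL(2;\R)$, every strongly tame harmonic map of degree $d$ comes from admissible data with the same $d$.
\end{proposition}

\begin{proof}
Fix the $z_j$, $\kappa$ and $d$. Lemma \ref{l:tame} defines a continuous map from the $(n-1+\kappa)$-dimensional space of weights to $\mathcal S_d$. We show that it is injective and proper. Since $\mathcal S_d$ is connected, invariance of domain then makes it onto, and (F1) finishes the proof. For $d=0$ we have $\tau_j-\tau_{j-1}=2m_j$ and there is nothing to show, so let $d\ge1$.

\smallskip
\noindent{\bf Step 1. Injectivity.}
Suppose two sets of weights give the same point of $\mathcal S_d$. By (F1) their maps $\tau$ differ by a real constant. We remove it by adding a constant multiple of $y_1$ to $y_2$, which does not change $\mathcal K$.

For real $\zeta$, Lemma \ref{l:system} reads
$$\p y(\zeta)=\frac{\mathsf A\,y(\zeta)}{\zeta-w},\qquad \mathsf A=\{\,\cdot\,,Y\}\,c.$$
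We have $\mathsf Ac=\frac12c$ and $\mathsf A\bar c=-bc$. By \eqref{e:b}, $\mathsf A$ is determined by $\tau$. So the two polynomials $y$ and $\tilde y$ solve the same system.

Since $\Tr\mathsf A=\frac12$, the real function $|\zeta-w|\,\{y(\zeta),\tilde y(\zeta)\}$ is independent of $w$. For distinct $w,w'$ in the half-plane, $|\zeta-w|/|\zeta-w'|$ is not a rational function of $\zeta$. Hence $\{y,\tilde y\}=0$. Consecutive orthogonal polynomials are coprime, and $y_2,\tilde y_2$ are monic of degree $d$, so $y=\tilde y$. Thus $H=\tilde H$. The functions $1,r_1,\dots,r_n$ are linearly independent, so the weights agree.

\smallskip
\noindent{\bf Step 2. Properness.}
Take a sequence of weights whose images converge in $\mathcal S_d$. We may assume that each $m_j$ converges in $[0,\infty]$. Let $I_0$ and $I_\infty$ be the sets of indices with limit $0$ and $\infty$. We claim that
\begin{equation}\label{e:count}
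|I_\infty|\le d\le n-|I_0|-1+\kappa.
\end{equation}
For $\kappa=0$ this follows from $h_d=1$. For $\kappa=1$, the number $\lambda=h_d-1/h_{d-1}$ is bounded and $h_d\le Ch_{d-1}$. So $h_d$ is bounded above and $h_{d-1}$ is bounded away from zero, which again gives \eqref{e:count}.

The vector $(\xi_j,\eta_j)$ is affine in each weight. After division by $\prod_{k\in I_\infty}m_k$, it converges to the coefficient of that product. Up to a sign and a positive factor independent of $j$, this coefficient is obtained by restricting the two Gram determinants to multiples of $\Pi(x)=\prod_{k\in I_\infty}(x-z_k)$.

Up to a fixed shift of $\tau$, the result is the vector $(\xi,\eta)$ on the corresponding rod for reduced data. These data consist of the points $z_k$ with $k\notin I_0\cup I_\infty$, the weights $\Pi(z_k)^2\lim m_k$, and the integer $d-|I_\infty|$. They are admissible by \eqref{e:count}, so the limit vectors are nonzero by the first paragraph of the proof of Lemma \ref{l:tame}. The normalizing constants $\frac12(\tau_0+\tau_n)$ converge as well.

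If $j\in I_0\cup I_\infty$, then $\tau_{j-1}$ and $\tau_j$ have the same limit, which is impossible in $\mathcal S_d$. So both sets are empty.
\end{proof}

\section{Applications}\label{s:applications}

\subsection{Proof of Theorem \ref{t:main}}
By Proposition \ref{p:onto}, the metric is one of those in Section \ref{s:local}. For $d\ge1$, Propositions \ref{p:potential} and \ref{p:curvature} hold on the dense set $\{\rho>0\}$. For $d=0$ we know that $W^+=0$. It remains to show that $\omega_1,\dots,\omega_d$ is a basis of $\cH^+$ and that $H$ is its potential matrix.

\smallskip
\noindent{\bf Step 1. The forms are smooth, square integrable and independent.}
The matrix $H$ is continuous and positive definite up to the axis. By (F2), $N\asymp\Lambda$ on bounded sets, so $|\omega_k|^2=8N|f_k|^2/\Lambda$ is locally bounded on $M$. The set $\{\rho=0\}$ is a union of surfaces. Hence $\omega_k$ is closed as a current, and it is smooth because it is self-dual. Such a set is also removable for bounded solutions of Poisson's equation, so $H$ is smooth.

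Since $n\ge d$, we have $H=O(1/R)$. So $H$ solves \eqref{e:H}. As a function on $\R^3$, $H_{kk}$ is positive, superharmonic and $O(1/R)$, so its Riesz measure has finite mass. As $-\Delta_3H_{kk}=\Lambda|\omega_k|^2$, this means that $\omega_k\in L^2(M)$. If $\ell^\top\omega=0$, then $\ell^\top H\ell$ is harmonic and decays, so $\ell=0$.

Note also that $\Tr S=8KN/\Lambda$ is bounded away from zero on compact sets, while $S\ge0$ and $\det S=0$. This proves comment (2) of the introduction.

\smallskip
\noindent{\bf Step 2. $\dim\cH^+\le d$.}
The Killing fields of the torus grow at most linearly, so the torus acts trivially on $\cH^+$, by the argument of Hitchin \cite{Hit}. Indeed, for $\varpi$ in a weight space, $L_V\varpi=d\iota_V\varpi$ is harmonic and in $L^2$. Integration by parts with cutoffs shows that it is orthogonal to $\cH^+$, so it vanishes.

Let $\varpi\in\cH^+$. The function $\varpi(\p_{\phi_1},\p_{\phi_2})$ is constant and vanishes on the axis. By self-duality we can therefore write
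$$\varpi=d\mu_1\wedge d\phi_1+d\mu_2\wedge d\phi_2,$$
with $\mu_1,\mu_2$ locally Lipschitz on the closed half-plane. On the $j$-th rod, $\mu_2-\tau_j\mu_1$ is constant. If $\tau_j=\infty$, then $\mu_1$ is constant there.

If $\kappa=0$, then $L^2$ harmonic 2-forms decay like the inverse fourth power of the distance, so $|\p\mu_k|=O(R^{-2})$. If $\kappa=1$, then (F3) and the mean value inequality give $|\varpi|=o(R^{-3/2})$. In this case $|\p\mu_1|=o(R^{-3/2})$ and $|\p\mu_2|=o(R^{-1/2})$.

In both cases we may normalize $\mu_1=o(R^{-1/2})$, and the integral of $\mu_1d\mu_2$ over a large half circle tends to $0$. By Stokes' theorem there is a constant $C>0$ with
$$\int_M\varpi\wedge\varpi=2C\int_{-\infty}^{\infty}\mu_1\,\p_z\mu_2\,dz\,\Big|_{\rho=0}.$$

Now impose $\mu_1(z_j)=0$ for each $j$ such that the increasing arc $(\tau_{j-1},\tau_j]$ contains $\infty$. These are $d$ linear conditions on $\varpi$. They make $\mu_1$ vanish on every rod with $\tau_j=\infty$. On the other rods $\mu_1d\mu_2=\frac12\tau_j\,d(\mu_1^2)$. Summing by parts,
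$$\int_M|\varpi|^2\dvol_g=-C\sum_{j:\ -\infty<\tau_{j-1}<\tau_j<\infty}(\tau_j-\tau_{j-1})\,\mu_1(z_j)^2\le0.$$
So $\varpi=0$, and Theorem \ref{t:main} is proved.\qed

\subsection{Proof of Theorem \ref{t:ALE}}
Put
$$b_+=\frac{\rho\,|\pb\tau|}{|\im\tau|},\qquad b_-=\frac{\rho\,|\p\tau|}{|\im\tau|}.$$
These functions are unchanged by orientation-preserving linear changes of $(\phi_1,\phi_2)$, and are exchanged by reversing the orientation of $M$. By Proposition \ref{p:onto}, \eqref{e:b} and \eqref{e:brackets}, we have $b_+\le\frac12$ when $d\ge1$. For $d=0$ one finds $b_+=\frac12$ directly. Applying this to the opposite orientation gives $b_-\le\frac12$.

Let $P=\rho\Lambda^2$. Equation \eqref{e:hopf}, and its $\pb$-derivative simplified by \eqref{e:ernst}, give
$$|\p\log P|=\frac{2b_+b_-}{\rho},\qquad\p\pb\log P=-\frac{b_+^2+b_-^2}{2\rho^2}.$$
Since $4b_+b_-\le1$,
$$\rho^2\,\frac{\p\pb P}{P}=4b_+^2b_-^2-\frac{b_+^2+b_-^2}2\le0.$$
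So $P$ is a positive superharmonic function on the half-plane.

Now take $\phi_1,\phi_2$ to be $2\pi$-periodic coordinates on the torus. Consider first a flat cone $\C^2/\Gamma'$, with radii $s_1,s_2$ in the two factors and vertex at $w=0$. There
$$\rho=\frac{s_1s_2}{|\Gamma'|},\qquad|w|=\frac{s_1^2+s_2^2}{2|\Gamma'|},\qquad\Lambda=\frac{|\Gamma'|}{2|w|}.$$
In general $\Lambda^{-1}=\frac14\Delta_g(\rho^2)$, and $\rho^2$ is the Gram determinant of the Killing fields. So these formulas govern the blow-up of $M$ at a fixed point and its blow-down at infinity, uniformly up to the axis:
$$P=\frac{\rho}{4r_j^2}(1+o(1))\quad\text{as }w\to z_j,\qquad P=\frac{|\Gamma|^2\rho}{4R^2}(1+o(1))\quad\text{as }R\to\infty.$$

Each $\rho/r_j^2$ is harmonic on the half-plane. For $0<\epsilon<1$, the function $P-\frac{1-\epsilon}4\sum_j\rho/r_j^2$ is therefore superharmonic. Its lower limit is nonnegative at every boundary point and at infinity, so it is nonnegative. Letting $w\to i\infty$ gives $|\Gamma|^2\ge(1-\epsilon)n$. Finally, $\chi(M)$ is the number $n$ of fixed points.\qed

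\section{Instantons without symmetry}\label{s:converse}

Let $(M,g)$ be as in Theorem \ref{t:converse}. Then $|W^+|=O(r^{-3})$, and on the end
$$\Delta r^{-s}=s(s-1)r^{-s-2}+O(r^{-s-3}).$$
Using $r^{-3/4}$ and $r^{-1}-r^{-3/2}$ as barriers, we see that $M$ has a positive Green's function. The Newton potential of an $O(r^{-3})$ function is $O(r^{-3/4})$, and that of an $O(r^{-4})$ function is $O(r^{-1})$. Interior estimates below are applied at scale $r$ on the universal cover of the end.

\subsection{The harmonic vector field}
Harmonic extensions of the symmetries at infinity have been used on ALE spaces in \cite{BH,Oz}. Extend $\p_t$ to a smooth vector field $X_0$ on $M$. Then $\nabla^*\nabla X_0=O(r^{-3})$. Solving Dirichlet problems on an exhaustion and using Kato's inequality, we obtain $X$ with
$$\nabla^*\nabla X=0,\qquad|\nabla^k(X-X_0)|=O(r^{-3/4-k}).$$
It is unique by the maximum principle. The function $\Div X$ is harmonic and decays, so it vanishes. Hence $dX$ is coclosed, and $\varpi=(dX)^+$ lies in $\cH^+$. The tensor $\Sigma=\frac12L_Xg$ is divergence free and in $L^2$.

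For $\alpha\in\cH^+$ we have
$$\Div(\alpha(\cdot,X))=\langle\alpha,\varpi\rangle,\qquad\Div(\Sigma(\cdot,X))=|\Sigma|^2.$$
So the fluxes of these two fields through $\{r=R\}$ converge as $R\to\infty$, and
\begin{equation}\label{e:flux}
[\alpha(\nabla r,X)]_\infty=(\alpha,\varpi)_{L^2},\qquad[\Sigma(\nabla r,X)]_\infty=\|\Sigma\|_{L^2}^2.
\end{equation}

\begin{lemma}\label{l:asymptotics}
The space $\cH^+$ is finite dimensional. Every $\alpha\in\cH^+$ satisfies
$$\alpha=\frac{(\alpha,\varpi)_{L^2}}{4\pi r^2}\,\sigma+o(r^{-2}),$$
with the corresponding estimate for the first derivative. In an $L^2$-orthonormal basis, $H=(4\pi r)^{-1}\mathrm{Id}+o(r^{-1})$.
\end{lemma}

\begin{proof}
The Weitzenb\"ock formula and the refined Kato inequality \cite{Sea} give
$$\Delta|\alpha|^{1/2}\ge-|W^+|\,|\alpha|^{1/2}.$$
Also $|\alpha|\to0$ at infinity. For large $r$, both $r^{-1}-r^{-3/2}$ and $1+r^{-1/2}$ are positive supersolutions of this inequality. Comparison gives $|\alpha|\le C\|\alpha\|_{L^2}(1+r)^{-2}$. Hence $\cH^+$ is finite dimensional and $H=O(r^{-1})$.

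Lift the end to its universal cover and rescale it by $1/R$. Along subsequences, the correspondingly normalized $\alpha$ and $H$ converge smoothly on $(\R^3\setminus\{0\})\times\R$. The limits are a closed self-dual form bounded by $Cr^{-2}$ and a harmonic matrix function bounded by $Cr^{-1}$.

Given $s\in\R$, there are integers $k_R$ with $k_R/R\to s$ and $k_R\beta\to0$ modulo $1$. Invariance under $q_\beta^{k_R}$ shows that the limits do not depend on $t$. The limit form is then $2(dh\wedge dt)^+$, with $h$ harmonic on $\R^3\setminus\{0\}$. The bounds force the two limits to be constant multiples of $\sigma/r^2$ and $1/r$.

Since $[r^{-2}]_\infty=4\pi$, the constants are fixed by \eqref{e:flux} and by the divergence theorem applied to \eqref{e:H}. In particular they do not depend on the subsequence.
\end{proof}

\subsection{Proof of Theorem \ref{t:converse}}
By Lemma \ref{l:asymptotics} and Parseval's identity,
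$$S=\frac{\|\varpi\|_{L^2}^2}{4\pi r^3}\,\sigma\otimes\sigma+o(r^{-3}).$$
As $|\sigma|^2\to2$, this gives
\begin{equation}\label{e:Sside}
\bigl[r\langle\tfrac32S_0\sigma,\sigma\rangle\bigr]_\infty=4\|\varpi\|_{L^2}^2.
\end{equation}

For the curvature we use the identity, valid for any vector field $X$,
$$\nabla_V(dX)_{ij}=2\cR(X\wedge V)_{ij}+2V^k(\nabla_i\Sigma_{jk}-\nabla_j\Sigma_{ik}).$$
Take $V=r\p_r$, pair with $\sigma$, and apply $[\,\cdot\,]_\infty$. Replacing $g$ by $g_0$, or $X$ by $\p_t$, in the coefficients produces errors $O(r^{-5/2})$, which do not contribute.

By Lemma \ref{l:asymptotics} the left side gives $-4\|\varpi\|_{L^2}^2$. The first term on the right gives $-[r\langle W^+\sigma,\sigma\rangle]_\infty$.

The last term is $2\sigma^{ij}V^k\nabla_i\Sigma_{jk}$. Write $\varphi=R^{-1}\psi(r/R)$ and integrate by parts. In the flat model $\sigma/r^2$ is coclosed, $\iota_{\p_r}\sigma=dt$, $\iota_{\p_t}\sigma=-dr$, and $\nabla V=g_0-dt^2$. Hence
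$$-2\,\Sigma_{jk}\nabla_i(\varphi\,\sigma^{ij}V^k)=-2\,(r\varphi'+3\varphi)\,\Sigma(\p_r,\p_t).$$
We have $\int(r\varphi'+3\varphi)\,dr=2$, and the flux of $\Sigma(\cdot,X)$ tends to $\|\Sigma\|_{L^2}^2$. So the last term gives $-4\|\Sigma\|_{L^2}^2$. Altogether,
$$[r\langle W^+\sigma,\sigma\rangle]_\infty=4\|\varpi\|_{L^2}^2-4\|\Sigma\|_{L^2}^2.$$
Subtracting this from \eqref{e:Sside} proves \eqref{e:defect}.

Suppose now that $X$ is Killing and $\beta$ is irrational. The isometry group preserves the compact set where $|\cR|$ is maximal, so it is compact. The closure of the flow of $X$ is therefore a torus.

If this torus were a circle, the flow would have a period $s>0$. On the universal cover of the end, the time $s$ map is $(x,t)\mapsto(x,t+s)+o(1)$. It would have to equal $q_\beta^k$ for some $k\ne0$. But $q_\beta^k$ rotates $\R^3$ by a nonzero angle, so it moves points far from the axis by a large distance. Hence the torus has dimension at least two.\qed

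\section{Discussion}\label{s:discussion}

\subsection{Riemannian black hole uniqueness}
Theorem \ref{t:converse} shows that the left side of \eqref{e:defect} is always nonnegative.

\begin{question}
Does it vanish on every $\AF_\beta$ gravitational instanton?
\end{question}

For irrational $\beta$, a positive answer would reduce the uniqueness questions of \cite[Section 8.1]{LS} to the toric case. I have no argument for the reverse inequality. The quotient of the Eguchi--Hanson space shows that \eqref{e:main} cannot be derived from the Ricci-flat equation without some global input.

\subsection{Circle symmetry}
For rational $\beta$, a bounded Killing field gives \eqref{e:main} only in the averaged asymptotic sense of \eqref{e:defect}.

\begin{question}
Do \eqref{e:main} and \eqref{e:twistor} hold on every simply connected $\AF_\beta$ instanton with a bounded Killing field? Do they imply a second Killing field?
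\end{question}

\subsection{The ALE case}
By Proposition \ref{p:onto}, the existence of a smooth toric ALE metric with given rod vectors is a finite-dimensional problem for the $z_j$ and $m_j$. As noted in \cite{LS}, there is one more equation than there are unknowns. Theorem \ref{t:ALE} and \cite{ADN2} leave finitely many such problems for each $\Gamma$. They do not settle the toric Bando--Kasue--Nakajima conjecture for all $\Gamma$ at once.

\end{document}
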